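\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\Ber}{\operatorname{Ber}}

\title{Sharp Second-Order Regret for Adversarial Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $K$-armed bandits whose losses have quadratic variation $Q$, the known lower and upper bounds on the regret are $\sqrt Q$ and $\sqrt{Q\log K}$, apart from additive terms. We show that whether the logarithm is needed depends on the adversary. Against adaptive adversaries the minimax pseudo-regret is of order $\sqrt{Q\log\min\{K,KT/Q\}}$, up to an additive $K\log T$. Against oblivious adversaries with binary losses it is of order $\sqrt Q$, up to an additive $K\log K\log T$. We also prove that a logarithmic additive term cannot be avoided. As a by-product we obtain the optimal $\sqrt{sT}$ rate for $s$-sparse gains.
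\end{abstract}

\section{Introduction}

A learner faces $K$ arms for $T$ rounds, where $T\ge K\ge2$. In round $t$ an adversary selects $\ell_t\in[0,1]^K$, the learner draws an arm $I_t$, and only $\ell_{I_t,t}$ is revealed. An \emph{adaptive} adversary may base $\ell_t$ on the earlier rounds and on its own randomness, whereas an \emph{oblivious} one fixes the whole sequence beforehand. We measure performance by the pseudo-regret
\[
\bar R_T=\max_{1\le i\le K}\E\sum_{t=1}^T(\ell_{I_t,t}-\ell_{i,t}),
\]
which for a fixed sequence is the usual expected regret.

Gerchinovitz and Lattimore \cite{GL} proved three families of refined lower bounds for this game, and two of them are now well understood. Their high-probability bound is tight for oblivious adversaries \cite{AB} and has been raised to the optimal order for adaptive ones \cite{BCC}. Their first-order bound is tight as well \cite{BS,Z1}. This paper is about the third family.

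\paragraph{Second-order bounds}
Let $\mu_t=\frac1t\sum_{u\le t}\ell_u$. The quadratic variation and the associated balls are
\[
Q_T=\sum_{t=1}^T\|\ell_t-\mu_T\|_2^2,\qquad \cV_{\alpha,T}=\{\ell_{1:T}:Q_T\le\alpha TK\},\qquad 0<\alpha\le1/4.
\]
We abbreviate $Q=\alpha TK$ and $\kappa=\min\{K,1/\alpha\}$. Theorem~4 of \cite{GL} uses binary losses to prove a lower bound of $\sqrt Q/25$ on $\cV_{\alpha,T}$ when $\alpha T\gtrsim K\vee\log T$. It leaves open the gap to the upper bound of Hazan and Kale \cite{HK}. Bubeck, Cohen and Li \cite{BCL} narrowed the gap by proving an upper bound of $O(\sqrt{Q\log K}+K\log^2T)$. To our knowledge the factor $\sqrt{\log K}$ has been neither removed nor shown to be necessary.

\paragraph{Adaptive adversaries}
Theorem~\ref{thm:lower} strengthens the lower bound of \cite{GL} in two ways, for all $\alpha\ge1/T$. It adds a term $K\log(e\min\{Q,T\}/K)$, and for adaptive adversaries it multiplies $\sqrt Q$ by $\sqrt{\log\kappa}$. Theorem~\ref{thm:adaptive} shows that this factor is the right one for arbitrary losses. The $\sqrt{\log K}$ in \cite{BCC} has a different origin. It concerns a comparator chosen in hindsight, and it disappears for the pseudo-regret on unrestricted losses.

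\paragraph{Oblivious adversaries}
Our main result, Theorem~\ref{thm:main}, removes the logarithm for oblivious adversaries and binary losses. By Theorem~\ref{thm:lower}, no argument that also covers adaptive adversaries can do this, and so we leave the usual mirror descent framework. The three theorems combine as follows.

\begin{corollary}\label{cor}
Let $\alpha\in[1/T,1/4]$.
\begin{enumerate}
\item If $\alpha T\ge K\log^2T$, or if $\alpha T\ge(T/K)^b$ for a fixed $b\in(0,1]$, then the minimax pseudo-regret on $\cV_{\alpha,T}$ against adaptive adversaries is
\[
\Theta\bigl(\sqrt{Q\log\kappa}+K\log(eT/K)\bigr).
\]
The same holds when the losses are restricted to be binary.
\item If $\alpha T\ge K(\log K\log T)^2$, then the minimax regret on the binary sequences in $\cV_{\alpha,T}$ against oblivious adversaries is $\Theta(\sqrt Q)$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} also applies to real-valued sequences in which at most $s$ of the gains $1-\ell_{i,t}$ are non-zero in each round. For this problem, raised by Kwon and Perchet \cite{KP}, it improves the leading term $\sqrt{sT\log K}$ of \cite{BCL} to the optimal $\sqrt{sT}$.

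\paragraph{What is left open}
We do not settle the oblivious case for arbitrary real-valued losses. There the leading term lies between $\sqrt Q$ and $\sqrt{Q\log\kappa}$. Our additive terms do not match for every $\alpha$. Finally, the strategy of Theorem~\ref{thm:main} comes from the minimax theorem and is not efficient.

\paragraph{Notation and standard tools}
We write $g_t(i)=1-\ell_{i,t}$ for the gains and note that $Q_T\le\sum_{i,t}g_t(i)$. The letters $c$ and $C$ denote positive universal constants that may change from line to line. The relative entropy between $\Ber(p)$ and $\Ber(q)$ is $\kl(p,q)$, which is at most $(p-q)^2/(q(1-q))$. We use the chain rule for relative entropy, Pinsker's inequality and the following lemma.

\begin{lemma}[{\cite[Lemma 2.6]{Tsy}}]\label{lem:bh}
Any probability measures $P,P'$ and any event $E$ satisfy $P(E)+P'(E^c)\ge\frac12\exp(-\mathrm{KL}(P,P'))$.
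\end{lemma}

\section{Second-Order Lower Bounds}

\begin{theorem}\label{thm:lower}
Let $\alpha\in[1/T,1/4]$ and $y=\min\{Q,T\}/K$. For every algorithm:
\begin{enumerate}
\item[(a)] some binary sequence in $\cV_{\alpha,T}$ has $\bar R_T\ge c\,(\sqrt Q+K\log(ey))$;
\item[(b)] some adaptive adversary, which always produces a binary sequence in $\cV_{\alpha,T}$, forces $\bar R_T\ge c\,(\sqrt{Q\log\kappa}+K\log(ey))$.
\end{enumerate}
\end{theorem}

The adversary in (b) runs a knockout tournament among the arms, in the style of the halving constructions for prediction with expert advice. A learner could exploit the tournament by concentrating on a few arms. To prevent this, an advantage is switched off once it has been sampled often enough, a device also used in \cite{BCC}.

\begin{proof}
All our sequences have total gain at most $Q$, and so they belong to $\cV_{\alpha,T}$.

\underline{Part 1: the additive term.} Let $\rho$ be the largest regret of the algorithm on a binary sequence with total gain at most $Q$. Put $M=\lfloor\min\{Q/2,T\}\rfloor\ge Ky/4$. Under $P_0$, arm~1 has independent $\Ber(1/4)$ gains in the first $M$ rounds and all other gains are zero. Under $P_i$, for $i\ge2$, arm $i$ additionally has independent $\Ber(1/2)$ gains in those rounds. Let $N_i$ count the plays of arm $i$ in the first $M$ rounds. Then
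\[
\rho\ge\tfrac14\E_0[M-N_1]\quad\text{and}\quad\rho\ge\tfrac14\E_i[N_1].
\]
Some $i\ge2$ therefore has $\E_0N_i\le8\rho/K$. For this $i$ the relative entropy between the two laws of the history is $\E_0[N_i]\log2\le z$, where $z=6\rho/K$. Lemma~\ref{lem:bh} with $E=\{N_1\le M/2\}$ gives $2\rho\ge Me^{-z}/16$. Hence $e^{2z}-1\ge ze^z\ge3y/64$, and since $y\ge1$ we get $\rho\ge cK\log(ey)$.

This proves (a) when $Q\le K^2$. Otherwise we set all gains to zero after round $n=\lfloor\alpha T\rfloor\ge K$. On the first $n$ rounds we use the lower bound $\frac1{20}\min\{\sqrt{Kn},n\}$ for binary gains \cite[Theorem 5.1]{ACFS}, which completes (a).

\underline{Part 2: reduction for (b).} Let $h=\lfloor\log_2\kappa\rfloor\ge1$ and $v=Q/K^2$, so that $y=\kappa v$. If $v<1$, then $v\log\kappa\le\log y+1$. If $1\le v<h$, then $v\log\kappa\le2\log^2y$. In both cases $\sqrt{Q\log\kappa}\le\sqrt2K\log(ey)$, and (b) follows from Part~1. We may thus assume $Q\ge hK^2$, which implies $T\ge4hK$.

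\underline{Part 3: the tournament.} There are $h$ phases of $n=\lfloor T/h\rfloor$ rounds, and any later gains are zero. Phase $j$ has $k_j=2^{\lfloor\log_2K\rfloor-j+1}\ge\max\{2,\alpha K\}$ live arms, and the other arms have gain zero. The live arms are paired, and a fair coin chooses a winner in each pair. The winners are the live arms of the next phase. Let $A$ be uniform among the winners of the last phase. All these choices are made before the game starts. Set
\[
s=\frac{Q}{4T},\qquad \rho_j=\frac s{k_j}\le\frac14,\qquad \epsilon=\frac1{60}\sqrt{\frac sn},\qquad N_j=\Bigl\lceil\frac{4n}{k_j}\Bigr\rceil\le\frac{5n}{k_j}.
\]
Since $sn\ge Q/(8h)\ge K^2/8$, we have $\epsilon\le\rho_j/2$. A pair is \emph{fresh} until it has been played $N_j$ times in the phase. The gains are independent Bernoulli variables given the past. Their means are $\rho_j+\epsilon$ for the winner and $\rho_j-\epsilon$ for the loser of a fresh pair, and $\rho_j$ for both arms of any other pair.

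At most $n/N_j\le k_j/4$ of the $k_j/2$ pairs cease to be fresh. Given everything up to the end of phase $j$, the arm $A$ is uniform among the winners of that phase. Its expected gain in the phase is therefore at least $n\rho_j+n\epsilon/2$.

For the learner, fix a pair and condition on the other coins of phases $1,\dots,j$. The two outcomes of the remaining coin give laws for the history up to the end of the phase. Their relative entropy is at most $13N_j\epsilon^2/\rho_j\le65/3600$, so their total variation distance is at most $1/10$. While the pair is fresh, the expected number of plays of its winner thus exceeds that of its loser by at most $N_j/10$. Summing over the pairs, the learner's expected gain in the phase is at most $n\rho_j+n\epsilon/4$. The expected regret against $A$ is consequently at least $hn\epsilon/4\ge\sqrt{hQ}/680$.

\underline{Conclusion.} In every round of a phase the total gain has conditional mean $s$ and conditional variance at most $s$. The total gain $X$ of the game therefore has mean and variance at most $Q/4$. Modify the adversary so that it outputs only zero gains once it has output $\lfloor Q\rfloor$ ones. This does not increase the learner's gain. It reduces the expected gain of $A$ by at most
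\[
\E(X-\lfloor Q\rfloor)_+\le\frac{\operatorname{Var}X}{4(\lfloor Q\rfloor-\E X)}\le\frac18.
\]
Fixing the best outcome of the coins and of $A$ gives an adversary with $\bar R_T\ge\sqrt{hQ}/680-1/8$. Together with Part~1 this proves (b).
\end{proof}

\section{A Matching Upper Bound for Adaptive Adversaries}

\begin{theorem}\label{thm:adaptive}
For every $\alpha\in(0,1/4]$ there is an efficient algorithm such that, against any adaptive adversary whose losses always lie in $\cV_{\alpha,T}$,
\[
\bar R_T\le6\sqrt{Q\log(6\kappa)}+10K\log(eT/K).
\]
\end{theorem}

We use optimistic follow-the-regularised-leader \cite{RS,WL}, with a log-barrier added to the regulariser as in \cite{BCL}. The means are tracked by gradient steps, as in \cite{Ito}, instead of by reservoir sampling. Let $s=Q/T$, $\eta=\sqrt{\log(6\kappa)/(8Q)}$ and $\Psi(p)=\sum_i\phi(p_i)$, where
\[
\phi(x)=-2\log x+\frac1\eta\int_0^x\log\frac{(1+s)v}{1+sv}\,dv,\qquad \phi''(x)=\frac2{x^2}+\frac1{\eta x(1+sx)}.
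\]
The first $K$ rounds are played arbitrarily, and $m_{K+1}=0$. For $t>K$ we draw $I_t$ from the minimiser $p_t$ of $\langle p,m_t+\sum_{K<u<t}\hat\ell_u\rangle+\Psi(p)$ over the simplex. With $i=I_t$ and $e_i$ the $i$th basis vector, we then set
\[
r_t=\ell_{i,t}-m_{i,t},\quad w_t=\frac1{p_{i,t}^2\phi''(p_{i,t})}\le\frac12,\quad \hat\ell_t=m_t+\frac{r_t}{p_{i,t}}e_i,\quad m_{t+1}=m_t+w_tr_te_i.
\]

\begin{proof}
Sums below run over $t>K$, and $D$ denotes the Bregman divergence. Comparing successive minima of $\langle p,\sum_{u\le t}\hat\ell_u\rangle+\Psi(p)$ gives the standard inequality
\[
\sum_t\langle p_t-p^*,\hat\ell_t\rangle\le\Psi(p^*)-\min\Psi+\sum_t\sup_p\bigl\{\langle p_t-p,\hat\ell_t-m_t\rangle-D_\Psi(p,p_t)\bigr\}.
\]
With $p=p_{I_t,t}$, the supremum is at most $\sup_{x>0}\{(p-x)r_t/p-D_\phi(x,p)\}$. Because $\phi'(2p)-\phi'(p)\ge1/p$, the maximiser lies in $(0,2p]$, where $\phi''\ge\phi''(p)/4$. The supremum is therefore at most $2w_tr_t^2$.

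For $i=I_t$ and any number $\nu$, the update of $m_t$ satisfies
\[
w_t(1-w_t)r_t^2=(1-w_t)(m_{i,t}-\nu)^2-(m_{i,t+1}-\nu)^2+w_t(\ell_{i,t}-\nu)^2.
\]
Take $\nu=\mu_{i,t}$ and sum over $t$. All the means and predictions lie in $[0,1]$, and $|\mu_{i,t}-\mu_{i,t-1}|\le1/t$. We obtain
\[
\sum_t2w_tr_t^2\le4K+8K\log(T/K)+4\sum_tw_t(\ell_{I_t,t}-\mu_{I_t,t})^2.
\]
Since $w_t\le\eta(1+sp)/p$, the last sum has expectation at most $\eta\,\E\sum_t(\|\ell_t-\mu_t\|_2^2+s)$. This is at most $2\eta Q$, because $Q_t-Q_{t-1}=\frac t{t-1}\|\ell_t-\mu_t\|_2^2$.

To compete with arm $j$, take $p^*=(1-K/T)e_j+\mathbf 1/T$, which costs at most $K$. The integral in $\phi$ is non-positive on $[0,1]$ and $\Psi$ is smallest at the uniform distribution, so
\[
\Psi(p^*)-\min\Psi\le2K\log\frac TK+\frac1\eta\log\frac{e(K+s)}{1+s}\le2K\log\frac TK+\frac{\log(6\kappa)}\eta.
\]
As $\hat\ell_t$ is unbiased, $\bar R_T\le\log(6\kappa)/\eta+8\eta Q+10K\log(T/K)+6K$, which proves the theorem.
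\end{proof}

\section{Removing the Logarithm for Oblivious Adversaries}

Let $W_T=T\sum_i\mu_{i,T}(1-\mu_{i,T})$. For binary losses $W_T=Q_T$, and for $s$-sparse gains $W_T\le sT$.

\begin{theorem}\label{thm:main}
For every $Q\ge0$ there is a strategy such that every fixed sequence $\ell_{1:T}\in[0,1]^{KT}$ with $W_T\le Q$ has
\[
\bar R_T\le C\bigl(\sqrt Q+K\log K\log T\bigr).
\]
\end{theorem}

We pass to a Bayesian problem and start from Thompson sampling, which is suboptimal by a logarithmic factor. The strategy is then improved in stages, each of which shrinks the regret by a constant factor until it reaches the target order. The information-theoretic steps follow \cite{RV,BS}. Random checks of apparently poor arms \cite{AGO}, and subroutines that search for improvements on a main learner \cite{Z2}, have been used for switching regret. The new ingredients are the following procedure and the way we iterate it.

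\paragraph{The stack procedure}
Fix numbers $y_t(i)\in\{-1,0,1\}$ and sets $S_t$ such that $y_t(i)\le0$ for $i\notin S_t$. Fix $\gamma>0$ with $\gamma|S_t|\le1/2$ for all $t$. The procedure maintains a stack of cards, initially empty. Each card carries an index and a positive integer counter, and $J_t$ is the index of the top card at the start of round $t$. Independently in each round, a selector $\xi_t$ equals $i$ with probability $\gamma$ for each $i\in S_t$, equals \emph{track} with probability $1/2$, and is void otherwise.
\begin{itemize}
\item If $\xi_t=i$ and $y_t(i)=1$, a card with index $i$ and counter $1$ is pushed.
\item If $\xi_t=\text{track}$ and the stack is non-empty, $y_t(J_t)$ is added to the top counter. The card is popped if its counter reaches zero.
\end{itemize}
A round is \emph{idle} if it starts with an empty stack and \emph{busy} otherwise.

\begin{lemma}\label{lem:stack}
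For every index $i$,
\[
\E\sum_{t\text{ idle}}y_t(i)\le\frac1\gamma,\qquad\text{and}\qquad \E\sum_{t\text{ busy}}y_t(J_t)\ge-2\gamma\sum_t\sum_{j\in S_t}(y_t(j))_+.
\]
\end{lemma}

\begin{proof}
The final sum of the counters is non-negative. It equals the number of pushes plus the sum of the tracked increments. Taking expectations gives the second inequality.

For the first, consider an auxiliary stack that starts empty after round $s$ and uses the same selectors $\xi_{s+1},\xi_{s+2},\dots$. Let $Z_s$ be the set of rounds $t>s$ that are idle for this stack and have $\xi_t=\text{track}$. Call $s$ \emph{good} if $y_s(i)=1$ and $\sum_{t\in Z_s,\,t\le u}y_t(i)\ge0$ for all $u$. Whether $s$ is idle depends only on the selectors before $s$, and whether it is good only on those after $s$. Put $\Sigma=\sum_s\P(s\text{ idle})\P(s\text{ good})$.

Suppose that $s$ is idle and good and that $\xi_s=i$. A card is then pushed onto the empty stack. The cards above it evolve exactly as the auxiliary stack does, so its counter is updated exactly on $Z_s$ and never reaches zero. No later round is idle. These events are therefore disjoint for different $s$, and $\gamma\Sigma\le1$.

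Now consider the walk formed by the partial sums of $y_t(i)$ over $t\in Z_0$. If $s\in Z_0$, the stack is still empty after round $s$, so $Z_s=Z_0\cap(s,T]$. If the walk ends at height $n>0$, then for each $j\in\{1,\dots,n\}$ its last step from $j-1$ to $j$ occurs in a good round. Hence $Z_0$ contains at least $\sum_{t\in Z_0}y_t(i)$ good rounds. Taking expectations gives $\frac12\Sigma\ge\frac12\E\sum_{t\text{ idle}}y_t(i)$.
\end{proof}

\paragraph{Reduction to a Bayesian problem}
The priors on $\{0,1\}^{KT}$ with $\E Q_T\le Q$ form a polytope, and the binary game has finitely many deterministic strategies. By the minimax theorem, it suffices to find a strategy with the claimed regret for each such prior. One randomised strategy then works for all of them. Given a real-valued sequence with $W_T\le Q$, we feed that strategy independent $\Ber(\ell_{i,t})$ losses. These form a prior with $\E Q_T\le W_T$, and the regret for the original sequence is at most the regret under this prior.

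From now on we fix such a prior, let $A$ be a best arm, and put
\[
r=\sqrt Q+K\log K\log T.
\]
The strategy is a finite list of \emph{modules}. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. Each module owns a part of $[0,1]$ and chooses the arm when $U_t$ falls in it. The \emph{charge} of a module is the expected sum of $g_t(A)-g_t(I_t)$ over those rounds. A module may use $U_1,\dots,U_{t-1}$ and the coins and observations of itself and of earlier modules. \emph{It never uses those of later modules.}

Each initial segment of the list thus defines a filtration $\cH=(\cH_t)$, where $\cH_t$ is the information available at the start of round $t$. The \emph{greedy} arm $a_t$ for $\cH$ maximises $\E[g_t(i)\mid\cH_t]$ over $i$, and we write
\[
R(\cH)=\E\sum_t\bigl(g_t(A)-g_t(a_t)\bigr).
\]

\begin{lemma}\label{lem:info}
Let $p_t(i)=\P(A=i\mid\cH_t)$. Let the arms $f_t(1),\dots,f_t(K)$ and the event $\{t\in\cD\}$ be $\cH_t$-measurable. Suppose that in each round of $\cD$, with probability $q$, an index $i$ is drawn from $p_t$, and $i$ and $g_t(f_t(i))$ are revealed to $\cH_{t+1}$. Let $m=\E[g_t(f_t(i))\mid\cH_t]$ and $m'=\E[g_t(f_t(i))\mid\cH_t,A=i]$, both depending on $(i,t)$. Then
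\begin{align}
\E\sum_{t\in\cD}\sum_ip_t(i)\bigl[(m'-2m)_++(m-2m')_+\bigr]&\le\frac{30K\log T}q,\label{eq:info1}\\
\E\sum_{t\in\cD}\sum_ip_t(i)^2\kl(m',m)&\le\frac{\log K}q.\label{eq:info2}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:info}.

\paragraph{The base module}
The first module has filtration $\cB$ and greedy arm $b_t$. With probability $\epsilon=1/(16\log K)$ it plays an arm drawn from $\P(A=\cdot\mid\cB_t)$, and with probability $\epsilon$ it plays $b_t$. In addition, it makes a \emph{survey} play of each arm with probability $3/(t+24K)$.

Let $m_t(i)=\E[g_t(i)\mid\cB_t]$ and $m_t=m_t(b_t)$. Define $\pi_t(i)=\min\{1,4m_t(i)/m_t\}$, with $\pi_t(i)=1$ if $m_t=0$. At the start of round $t$ the module forms a set $S_t$ by including each $i$ independently with probability $\pi_t(i)$. This set contains $b_t$ and is part of $\cB_t$. We shall compete with the surrogate gains
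\[
x_t(i)=g_t(e_t(i))\,\mathbf 1\{i\in S_t\},\qquad e_t(i)=\begin{cases}i&\text{if }\pi_t(i)=1,\\ b_t&\text{otherwise.}\end{cases}
\]
Call round $t$ \emph{low} if $m_t\le1/2$ and \emph{high} otherwise. Let $w_t(i)=g_t(i)$ in low rounds and $w_t(i)=1-g_t(i)$ in high rounds.

\begin{lemma}\label{lem:base}
The expected number of survey plays and the charge of the other plays of the base module are both at most $Cr$. Moreover,
\[
R(\cB)\le Cr\log K,\qquad \E\sum_t\bigl(g_t(A)-x_t(A)\bigr)\le Cr,\qquad \E\sum_t|S_t|w_t(b_t)\le Cr^2.
\]
\end{lemma}

The proof is in Appendix~\ref{app:base}. We now drop the index $t$ where possible. Let $\cB\subset\cH\subset\cH'$, with greedy arms $a$ and $a'$ for $\cH$ and $\cH'$. Then $\E[g(a')-g(a)\mid\cH'_t]\ge0$. Hence any $\cH'_t$-measurable weights $\theta_t\in[0,1]$ satisfy
\begin{equation}\label{eq:greedy}
\begin{gathered}
0\le\E\sum_t\theta\,(g(a')-g(a))\le R(\cH)-R(\cH'),\\
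\E\sum_t\theta\,w(a')\le\E\sum_t\theta\,w(a)+R(\cH)-R(\cH').
\end{gathered}
\end{equation}

\paragraph{One stage of improvement}

\begin{lemma}\label{lem:stage}
Let $\cH\supset\cB$ be the filtration of a list of modules with $R=R(\cH)\ge0$. Let $1/(3000\log^2K)\le q\le1/1000$. We can append modules that own a set of length at most $q$, with resulting filtration $\cH'$, such that $R'=R(\cH')$ satisfies
\[
R'\le0.9R+Cr/\sqrt q.
\]
The total charge of the new modules is at most $q(10R-9R')+Cr\sqrt q$.
\end{lemma}

The idea is to charge the stack a fee. Idle rounds carry little regret by Lemma~\ref{lem:stack}. Busy rounds are passed to a new stack with twice the fee. A stack that stays busy while paying its fee has found arms that beat the greedy one, so the fees are paid for by the decrease in regret.

\begin{proof}
Let $\lambda_k=2^k/(r\sqrt q)$ and $q_k=2^{-k/2}q/8$, so that $\sum_kq_k\le q/2$. Let $n\ge0$ be the first index with $\lambda_n>1$. For $0\le k<n$, module $k$ owns a set of length $q_k$ and extends $\cH^k$ to $\cH^{k+1}$, starting from $\cH^0=\cH$. A final module owns a set of length $q/2$ and extends $\cH^n$ to $\cH'$. The greedy arms are $a^k$ and $a'$. Put $G_k=R(\cH^k)-R(\cH^{k+1})$ and $G=R-R'\ge\sum_kG_k$.

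\underline{Part 1: module $k$.} Module $k$ receives a set $\cT_k$ of rounds, with $\{t\in\cT_k\}\in\cH^k_t$ and $\cT_0=\{1,\dots,T\}$. The rounds in $\cD_k=\{t\in\cT_k:\lambda_k|S_t|>1\}$ are \emph{deferred}, and the other rounds of $\cT_k$ are \emph{treated}. Note that $\cD_n=\cT_n$. Writing $a=a^k$, define
\[
(u(i),d(i))=\begin{cases}(1-g(a),\,1-x(i))&\text{if the round is high and }i\in S,\\ (x(i),\,g(a))&\text{otherwise.}\end{cases}
\]
Both entries are binary, $u(i)-d(i)=x(i)-g(a)$, and $u(i)=0$ for $i\notin S$. Since $a$ is greedy,
\begin{equation}\label{eq:up}
\E[u(i)\mid\cH^k_t]\le\E[w(a)\mid\cH^k_t]\qquad\text{for all }i\in S.
\end{equation}

In a treated round that it owns, the module draws one of three types uniformly at random. According to the type, it defines for all $i$
\[
y(i)=u(i)\ \ (\text{up}),\qquad y(i)=-d(i)\ \ (\text{down}),\qquad y(i)=-\zeta\,w(a)\ \ (\text{fee}),
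\]
where $\zeta\sim\Ber(\lambda_k|S|)$ is a fresh coin. In all other rounds $y=0$ and no index can be selected. The module runs the stack procedure on $y$ with $\gamma=\lambda_k/8$. Let $\cI_k$ be the set of idle treated rounds and $\cT_{k+1}$ the set of busy treated rounds.

One play per round suffices for this. Let $j$ be the selected index, or the top index if the selector is \emph{track}. The module plays $e(j)$ if $j\in S$ and one of the following holds:
\begin{itemize}
\item the round is low and the type is up;
\item the round is high, the type is down and the selector is \emph{track}.
\end{itemize}
In all other rounds that it owns it plays $a$, and the update of the stack is determined by $g(a)$.

\underline{Part 2: what the stack achieves.} Condition on the gains, on all $U_t$, on the coins of the earlier modules, and on the types and fee coins of module $k$. Earlier modules ignore module $k$, so this fixes $A$, all $S_t$ and all $y_t$, while the selectors remain independent. Lemma~\ref{lem:stack} therefore applies. On the other hand, given the gains and $\cH^{k+1}_t$, the mean of $y(i)$ in a treated round is $\frac{q_k}3(x(i)-g(a^k)-\lambda_k|S|w(a^k))$, and the mean of $(y(i))_+$ is $\frac{q_k}3u(i)$. For a set $\cT$ of rounds define
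\[
F_k(\cT)=\lambda_k\E\sum_{t\in\cT}|S|\,w(a^k),\qquad L_k=F_k(\cT_k).
\]
Then Lemma~\ref{lem:stack} and \eqref{eq:up} give
\begin{align}
\E\sum_{t\in\cI_k}\bigl(x(A)-g(a^k)\bigr)&\le F_k(\cI_k)+\frac{24}{q_k\lambda_k},\label{eq:idle}\\
\E\sum_{t\in\cT_{k+1}}\bigl(x(J)-g(a^k)\bigr)&\ge F_k(\cT_{k+1})-\frac{L_k}4.\label{eq:busy}
\end{align}

Playing $e(J)$ on $\cT_{k+1}$ and $a^k$ elsewhere is an $\cH^{k+1}_t$-measurable rule, so it does no better than $a^{k+1}$. Thus \eqref{eq:busy} implies $G_k\ge F_k(\cT_{k+1})-L_k/4$. Applying \eqref{eq:greedy} with $\theta_t=\lambda_k|S_t|\mathbf 1\{t\in\cT_{k+1}\}\le1$ gives
\[
L_{k+1}\le2F_k(\cT_{k+1})+2G_k\le L_k/2+4G_k.
\]
By \eqref{eq:greedy} with $\theta_t=|S_t|/K$, together with Lemma~\ref{lem:base} and $R\ge0$, we have $L_0\le\lambda_0(Cr^2+KR(\cB))\le Cr/\sqrt q$. Therefore
\begin{equation}\label{eq:fees}
\sum_{k=0}^nL_k\le2L_0+8G\le8G+Cr/\sqrt q.
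\end{equation}

\underline{Part 3: the deferred rounds.} Let $\cD=\bigcup_k\cD_k$. In low rounds of $\cD$ the final module draws $i$ from $\P(A=\cdot\mid\cH'_t)$ and plays $e(i)$. In other rounds it plays $a'$. Put $D=\E\sum_{t\in\cD}w(a')$.

In high rounds, $x(A)-g(a')\le w(a')$. In low rounds we apply \eqref{eq:info1} with $f=e$. As $a'$ is greedy, the expected sum of $x(A)$ over these rounds is at most twice that of $g(a')=w(a')$, plus $60K\log T/q$. Hence
\begin{equation}\label{eq:deferred}
\E\sum_{t\in\cD}\bigl(x(A)-g(a')\bigr)\le D+\frac{60K\log T}q.
\end{equation}

On $\cD_k$ we have $w(a^k)\le\lambda_k|S|w(a^k)$. Replacing $a^k$ by $a'$ can only lower the expectation of $w$ in high rounds. In the low rounds of $\cD_k$ it raises this expectation by at most that of $g(a')-g(a^0)$, and by \eqref{eq:greedy} these increases sum to at most $G$. So
\begin{equation}\label{eq:D}
D\le G+\sum_{k=0}^nF_k(\cD_k).
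\end{equation}

\underline{Conclusion.} The sets $\cI_k$ and $\cD$ partition the rounds. By \eqref{eq:greedy} we may replace $a^k$ by $a'$ on the left of \eqref{eq:idle}. We also have $\sum_k24/(q_k\lambda_k)\le Cr/\sqrt q$, and the lower bound on $q$ gives $K\log T/q\le Cr/\sqrt q$. Adding \eqref{eq:idle}, \eqref{eq:deferred} and the surrogate error from Lemma~\ref{lem:base}, and then using \eqref{eq:D} and \eqref{eq:fees}, we obtain
\[
R'\le G+\sum_kL_k+Cr/\sqrt q\le9(R-R')+Cr/\sqrt q.
\]
This is the first claim.

If module $k$ always played $a^k$, its charge would be $q_kR(\cH^k)\le q_kR$. It deviates in two ways. First, in each round of $\cT_{k+1}$ there is an event of probability $q_k/6$ on which it earns at least $x(J)$ in place of $g(a^k)$. By \eqref{eq:busy} this costs at most $q_kL_k/24$. Second, in a low treated round it plays for a selected index with probability $q_k\gamma|S|/3$ and loses at most $w(a^k)$. This also costs at most $q_kL_k/24$. The final module has charge at most $\frac q2(R'+D)$. By \eqref{eq:D} and \eqref{eq:fees}, the total charge is at most
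\[
q\Bigl(R+G+\sum_kL_k\Bigr)\le q(10R-9R')+Cr\sqrt q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\ge1$ be the smallest integer with $0.9^N\log^2K\le1$, and let $q^{(j)}=0.9^{N-j}/1000$. Starting from the base module, with $R_0=R(\cB)$, apply Lemma~\ref{lem:stage} with $q=q^{(1)},\dots,q^{(N)}$ in turn. Write $R_j$ for the regret of the greedy arm after stage $j$, and stop early if $R_j<0$. We have $\sqrt{q^{(0)}}R_0\le Cr$ and
\[
\sqrt{q^{(j)}}R_j\le\sqrt{0.9}\,\sqrt{q^{(j-1)}}R_{j-1}+Cr.
\]
Hence $R_j\le Cr/\sqrt{q^{(j)}}$ at every stage that is run.

Apart from the survey plays, the modules own a set of length at most $2\epsilon+1/100<1/5$. On the rest of $[0,1]$ we play the greedy arm for the last filtration and discard the observation. The survey plays, which have probability at most $1/8$, override some of these plays and add at most $Cr$ to the regret.

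Let $j^*$ be the last stage and let $\bar q\ge4/5$ be the length of the remaining set. All $R_j$ with $j<j^*$ are non-negative. Summing the charges, the regret is at most
\[
Cr+Cr\sum_{j=1}^{j^*}\sqrt{q^{(j)}}+\bar qR_{j^*}+9q^{(j^*)}(-R_{j^*})_+.
\]
The sum is geometric and hence bounded. If $R_{j^*}<0$, the last two terms have a negative total. Otherwise $j^*=N$ and $R_N\le Cr$. In both cases the regret is at most $Cr$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:info}}\label{app:info}

In a round of $\cD$, the conditional mutual information between $A$ and the new observations is at least $q\sum_ip_t(i)\,I(A;g_t(f_t(i))\mid\cH_t)$. This is at least $q\sum_ip_t(i)^2\kl(m',m)$. The total information is at most $\log K$, which proves \eqref{eq:info2}.

For \eqref{eq:info1}, let $z_t(i)=p_t(i)+1/T$, which is a martingale, and let $\psi(v)=v-1-\log v$, which is convex and non-negative. The expected decrease of $\log z_t(i)$ in round $t$ is $\E[\psi(z_{t+1}(i)/z_t(i))\mid\cH_t]$. Summed over $i$ and $t$, the expected decrease is at most $K\log(1+T/K)\le K\log T$.

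Suppose that $t\in\cD$, $p_t(i)\ge1/T$ and $m>0$. (If $m=0$ then $m'=0$, and there is nothing to bound.) With probability $qp_t(i)m$, index $i$ is drawn and the observed gain is $1$. On that event $p_{t+1}(i)$ has conditional mean $p_t(i)m'/m$. By Jensen's inequality the expected decrease is at least
\[
qp_t(i)\,m\,\psi\bigl(1+\theta(m'/m-1)\bigr),\qquad\theta=p_t(i)/z_t(i)\in[1/2,1].
\]
We have $\psi(1+v)\ge v/6$ for $v\ge1/2$, and $\psi(1+v)\ge1/27$ for $v\le-1/4$. The display is thus at least $qp_t(i)[(m'-2m)_++(m-2m')_+]/27$. The pairs $(i,t)$ with $p_t(i)<1/T$ contribute at most $K$ to the left side of \eqref{eq:info1}, and the claim follows. \qed

\section{Proof of Lemma~\ref{lem:base}}\label{app:base}

The expected number of survey plays is at most $3K\log(1+T/(24K))\le Cr$.

\underline{Predictive variance.} We first show that
\begin{equation}\label{eq:V}
V:=\E\sum_t\sum_im_t(i)(1-m_t(i))\le8Q+24K^2\le Cr^2.
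\end{equation}
Fix the gains and an arm $i$. Let $E_i$ be the set of rounds in which $g_t(i)$ differs from its more frequent value, so that $\sum_i|E_i|\le2Q_T$. Predict $g_t(i)$ by the result of the latest survey play of arm $i$, or by $0$ if there has been none.

Let $s\ge0$ and $n=s+24K$. Using $1-3/j\le(j/(j+1))^3$, the expected number of rounds $t>s$ with no survey play of $i$ strictly between $s$ and $t$ is at most $\sum_{j>n}((n+1)/j)^3\le n$. The initial prediction is thus used at most $24K$ times in expectation. The gain of any round $s\ge1$ is surveyed with probability $3/n$, so it is used at most $3$ times in expectation. The expected number of wrong predictions is therefore at most $4|E_i|+24K$. Since the conditional mean minimises the squared error, \eqref{eq:V} follows.

Next, $\pi_t(i)\min\{m_t,1-m_t\}\le8m_t(i)(1-m_t)\le8m_t(i)(1-m_t(i))$. Hence $\E\sum_t|S_t|w_t(b_t)\le8V\le Cr^2$.

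\underline{Thompson sampling.} Write $p(i)=\P(A=i\mid\cB_t)$ and $m'(i)=\E[g(i)\mid\cB_t,A=i]$. Drawing an arm from $p$ in every round would have regret $R^{\mathrm{TS}}=\E\sum_t\sum_ip(i)(m'(i)-m(i))$, and $R(\cB)\le R^{\mathrm{TS}}$. For $m\le v\le\min\{2m,1\}$ we have $v(1-v)\le2m(1-m)$, and so $\kl(v,m)\ge(v-m)^2/(4m(1-m))$. Consequently
\[
m'(i)-m(i)\le2\sqrt{m(i)(1-m(i))\kl(m'(i),m(i))}+(m'(i)-2m(i))_+.
\]
By Cauchy--Schwarz and Lemma~\ref{lem:info} with $f(i)=i$,
\[
R^{\mathrm{TS}}\le2\sqrt{V\log K/\epsilon}+30K\log T/\epsilon\le Cr\log K.
\]
The plays other than surveys have charge at most $2\epsilon R^{\mathrm{TS}}\le Cr$.

\underline{Surrogate gains.} Let $\beta(i)=\E[g(b)\mid\cB_t,A=i]$. After averaging over $S_t$, the expectation of $g(A)-x(A)$ is that of $\sum_{i:\pi(i)<1}p(i)(m'(i)-\pi(i)\beta(i))$. For these $i$ we have $\pi(i)=4m(i)/m_t$, and therefore
\[
m'(i)-\pi(i)\beta(i)=\bigl(m'(i)-2m(i)\bigr)+\tfrac12\pi(i)\bigl(m_t-2\beta(i)\bigr).
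\]
Apply \eqref{eq:info1} once with $f(i)=i$ and once with $f(i)=b_t$. The expected sum over all rounds is at most $45K\log T/\epsilon\le Cr$. \qed

\end{document}
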